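# A short proof that $L(\mathbf F_K)*R\cong L(\mathbf F_{K+1})$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema's theorem that $L(\mathbf F_K)*R\cong L(\mathbf F_{K+1})$, where $R$ is the hyperfinite II$_1$-factor, is derived from the definition of freeness and the comparison of projections in a factor. Its proof uses no random matrices and no semicircular or circular elements. The first free factor is left fixed, and may be any diffuse tracial von Neumann algebra.

## Introduction

Murray and von Neumann [8] proved that the hyperfinite II$_1$-factor $R$ is unique and that it differs from the free group factors $L(\mathbf F_K)$. Voiculescu's free probability theory [14, 15] made it possible to compute free products of such algebras. Using it, Dykema [3] obtained, for $1\le K\le\infty$ and $n\ge2$,

- **(a)** $L(\mathbf F_K)*M_n(\mathbf C)\cong L(\mathbf F_{n^2K})\otimes M_n(\mathbf C)$,
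- **(b)** $L(\mathbf F_K)*R\cong L(\mathbf F_{K+1})$.

Here $\mathbf F_1=\mathbf Z$. The main theorem of [3] is (b). We give a short proof of it in the stronger form

$$N*R\cong N*L(\mathbf Z)\quad\text{for every diffuse tracial von Neumann algebra }N,$$

with an isomorphism that is the identity on $N$.

The proof in [3] first uses a random matrix model to decompose a semicircular generator of $L(\mathbf Z)$ over the matrix units of $R$. It then applies Voiculescu's theorem on the polar decomposition of a circular element [14] and reassembles the pieces into two new generators. These are shown to be free by a second matrix construction, an induction and a norm limit. The random matrices can be replaced by Fock space models such as Shlyakhtenko's [11, 12], but the later steps remain. The stronger form is known for $N=R$ [4, Corollary 3.6] and for all II$_1$-factors $N$ [6, Proposition 2.4]. Those proofs take (b) as an input, directly or through the interpolated free group factors. The recent isomorphism theorem for free group factors [9, 13] is not used here.

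Our proof is a change of generators. The factor $R$ is generated by partial isometries $v_k$ whose range projections $p_k$ sum to $1$. The algebra generated by $N$ and the $p_k$ is already a factor, so it contains partial isometries $w_k$ with the same initial and final projections as the $v_k$. The unitaries $v_kw_k^*$ lie in orthogonal corners, so they generate an abelian algebra. We show that this algebra is diffuse and is a free complement of $N$.

Several ingredients come from earlier work. A direct sum of Haar unitaries under projections of trace $2^{-k}$ occurs in [3]. Dykema showed that a product $vw^*$ of this kind is a Haar unitary, free from a suitable corner, in [4, Theorem 3.5] and [5, Proposition 3.1]; see also [7]. That is the closest earlier argument, and the first half of the proof of Proposition 2.1 is a version of it. Boschert, Davis and Hiatt [1] construct free complements in a related way, by rearranging corners of abelian free factors. The step added here is to put $vw^*$ back into the second free factor in place of $v$. This gives a new free complement of the same algebra $N$, so the step can be repeated, and no corner of the free product ever has to be identified.

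Two standard lemmas are proved in §1, the exchange of $v$ for $vw^*$ in §2, and (b) in §3. For completeness, an appendix gives the known Fock space proof of (a), on which nothing else depends. The random matrix theorem of [3] is neither needed nor reproved.

## §1. Preliminaries

We work in a von Neumann algebra $M$ with a faithful normal tracial state $\tau$. Subalgebras are unital von Neumann subalgebras, and isomorphisms preserve traces. We write $A\vee B$ for the subalgebra generated by $A$ and $B$, put $A^\circ=A\cap\ker\tau$, and let $E_A$ be the trace-preserving conditional expectation onto $A$.

Let $p\ne0$ be a projection and $u$ a unitary of $pMp$. Then $W^*(u)$ denotes the von Neumann algebra with unit $p$ generated by $u$, and $u^{-n}$ means $(u^*)^n$. We call $u$ a *Haar unitary* if $\tau(u^n)=0$ for all $n\neq0$. In that case $W^*(u)$ is $L^\infty$ of an interval of length $\tau(p)$, with Lebesgue measure. An algebra is *diffuse* if it has no minimal projections or, equivalently, if it contains a Haar unitary. We use only the second description.

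Subalgebras $N$ and $A$ are *free* if every nonempty product of elements taken alternately from $N^\circ$ and $A^\circ$ has trace zero. It is enough to check this on weakly dense unital $*$-subalgebras. If $N$ and $A$ are free, then $N\vee A$ is canonically isomorphic to $N*A$; see [15].

For free $N$ and $A$, a *reduced word in $N$ with coefficients in $A$* is a product

$$c_0b_1c_1\cdots b_mc_m,\qquad m\ge1,\quad b_i\in N^\circ,\quad c_0,c_m\in A,\quad c_1,\dots,c_{m-1}\in A^\circ. \tag{1}$$

Such a word has trace zero, as one sees by splitting $c_0$ and $c_m$ into scalar and trace-zero parts. Let $\mathcal W(N;A)$ be the span of these words. It is an $A$-bimodule, so $E_A$ vanishes on it. Since $A+\mathcal W(N;A)$ is the $*$-algebra generated by $N$ and $A$, applying $\mathrm{id}-E_A$ shows that $\mathcal W(N;A)$ is dense in $(N\vee A)\cap\ker E_A$, both ultraweakly and in $\|\cdot\|_2$.

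The first lemma expresses the familiar identity $N*A=(N*D)*_DA$.

**Lemma 1.1.** *Let $N$ and $A$ be free and let $D\subseteq A$ be a subalgebra. Let $r\geq1$, $a_1,\dots,a_r\in A\cap\ker E_D$ and $y_0,\dots,y_r\in N\vee D$, with $E_D(y_j)=0$ for $0<j<r$. Then*

$$\tau(y_0a_1y_1\cdots a_ry_r)=0.$$

*Proof.* The trace is linear and ultraweakly continuous in each $y_j$. We may therefore assume that each $y_j$ is a reduced word in $N$ with coefficients in $D$, except that $y_0$ and $y_r$ may instead lie in $D$. Merge each $a_j$ with the elements of $D$ on either side of it. Since $Da_jD\subseteq A^\circ$, the product becomes a word of the form (1) or a single element of $A^\circ$. ∎

The second lemma is also standard. The argument goes back to Popa [10].

**Lemma 1.2.** *If $N$ is diffuse and $D\ne\mathbf C1$ is free from $N$, then $N\vee D$ is a factor.*

*Proof.* Let $h\in N$ be a Haar unitary. By Bessel's inequality, $\tau(bh^k)\to0$ as $k\to\infty$ for each $b\in N$. We claim that

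$$\tau(y^*h^kxh^{-k})\to0\qquad\text{for all }x,y\in(N\vee D)\cap\ker E_N. \tag{2}$$

By $\|\cdot\|_2$-density, we may take $x$ and $y$ to be reduced words in $D$ with coefficients in $N$. Let their first coefficients be $b$ and $c$ respectively. If the coefficient $c^*h^kb$ in $y^*h^kxh^{-k}$ is replaced by its trace-zero part, the result is a reduced word. Hence the trace in (2) is $\tau(c^*h^kb)$ times a quantity bounded in $k$, which proves the claim.

Let $z$ be central in $N\vee D$, with $\tau(z)=0$. Then $x=z-E_N(z)$ commutes with $h$, and (2) with $y=x$ gives $x=0$. Thus $z\in N^\circ$. For $0\neq d\in D^\circ$, freeness and centrality give

$$\tau(z^*z)\,\tau(d^*d)=\tau(z^*zd^*d)=\tau(z^*d^*zd)=0.$$

So $z=0$. ∎

## §2. Exchanging a partial isometry for a unitary

**Proposition 2.1.** *Let $N$ and $A$ be free. Let $D=\mathbf Cp\oplus C$ be a subalgebra of $A$, where $p$ is a nonzero projection and $C$ has unit $1-p$. Let $q\in C$ be a projection, and suppose that $v\in A$ and $w\in N\vee D$ satisfy*

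$$v^*v=w^*w=q,\qquad vv^*=ww^*=p.$$

*Then $u=vw^*$ is a Haar unitary of $pMp$, and $W^*(u)\oplus C$ is free from $N$.*

*Proof.* Clearly $u^*u=uu^*=p$. Put $Q=N\vee D$ and $E=E_D$. As $p$ is central and minimal in $D$, and $pq=0$,

$$E\ \text{ vanishes on }\ pMq,\quad qMp\quad\text{and}\quad(pMp)^\circ. \tag{3}$$

In particular, $E(v)=E(v^*)=0$. We first show that

$$\tau(x_0u^{n_1}x_1\cdots u^{n_m}x_m)=0 \tag{4}$$

whenever $m\ge1$, all $n_i\ne0$, all $x_i\in Q$, and $\tau(px_i)=0$ for $0<i<m$.

Since $u=pup$, we may assume that $x_i\in(pQp)^\circ$ for $0<i<m$. Substitute $u=vw^*$ and $u^*=wv^*$. The product becomes a string of letters $v$ and $v^*$, with an element of $Q$ at each end and an element $y\in Q$ between any two consecutive letters. There are four possibilities:

| position of $y$ | value of $y$ | $y$ lies in |
|---|---|---|
| $v\,y\,v$ | $w^*$ or $w^*x_i$ | $qQp$ |
| $v^*y\,v^*$ | $w$ or $x_iw$ | $pQq$ |
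| $v^*y\,v$ | $x_i$ | $(pQp)^\circ$ |
| $v\,y\,v^*$ | $w^*x_iw$ | $(qQq)^\circ$ |

In the first three cases $E(y)=0$ by (3). In the fourth, write

$$vyv^*=v\bigl(y-E(y)\bigr)v^*+vE(y)v^*. \tag{5}$$

The last term lies in $pAp$ and has trace $\tau(qE(y))=\tau(y)=0$. By (3) it belongs to $A\cap\ker E$, and we regard it as a single letter.

Two substrings of the form $vyv^*$ cannot overlap, so we may expand all of them by (5) at once. Each resulting term satisfies the hypotheses of Lemma 1.1. This proves (4). Taking $m=1$ and $x_0=x_1=1$ shows that $u$ is a Haar unitary.

We now prove freeness. The $*$-algebra $D+\operatorname{span}\{u^n:n\ne0\}$ is weakly dense in $W^*(u)\oplus C$, and its trace-zero part is spanned by $D^\circ\cup\{u^n:n\ne0\}$. Consider a nonempty product of elements taken alternately from this set and from $N^\circ$.

If no power of $u$ occurs, the trace is zero because $N$ and $D$ are free. Otherwise, write the product as $x_0u^{n_1}x_1\cdots u^{n_m}x_m$ with $x_i\in Q$. For $0<i<m$, the element $x_i$ is an alternating product in $N^\circ$ and $D^\circ$ that begins and ends in $N^\circ$. So $px_i$ has the form (1), and $\tau(px_i)=0$. Now (4) shows that the trace is zero. ∎

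## §3. Free products with the hyperfinite II$_1$-factor

**Theorem 3.1.** *Let $N$ be a diffuse von Neumann algebra with a faithful normal tracial state. There is an isomorphism $N*R\cong N*L(\mathbf Z)$ that is the identity on $N$. In particular,*

$$L(\mathbf F_K)*R\cong L(\mathbf F_{K+1})\qquad(1\le K\le\infty).$$

*Proof.* Let $M=N*R$. Write $R=\bigotimes_{k\ge1}M_2(\mathbf C)$, and let $(e_{ij})_{i,j\in\{0,1\}}$ be the matrix units of $M_2(\mathbf C)$. Put $q_0=1$ and, for $k\geq1$,

$$v_k=e_{00}^{\otimes(k-1)}\otimes e_{10}\otimes1\otimes1\otimes\cdots,\qquad p_k=v_kv_k^*,\qquad q_k=v_k^*v_k.$$

Then $q_{k-1}=p_k+q_k$ and $\tau(p_k)=\tau(q_k)=2^{-k}$. Thus the $p_k$ are orthogonal with sum $1$, and $q_k=\sum_{j>k}p_j$. By induction, $v_1,\dots,v_k$ generate the first $k$ tensor factors, so the $v_k$ generate $R$.

By Lemma 1.2, $P=N\vee\{p_1,p_2,\dots\}''$ is a finite factor. It contains $p_k$ and $q_k$, which have equal trace. Choose $w_k\in P$ with $w_k^*w_k=q_k$ and $w_kw_k^*=p_k$. Then $u_k=v_kw_k^*$ is a unitary of $p_kMp_k$. Set

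$$B=\bigoplus_{k\ge1}W^*(u_k).$$

*$N$ and $B$ generate $M$.* The algebra $N\vee B$ contains every $p_k$, hence $P$, hence every $v_k=u_kw_k$, and hence $R$.

*$N$ and $B$ are free.* We show by induction that

$$A_k=W^*(u_1)\oplus\cdots\oplus W^*(u_k)\oplus q_kRq_k$$

is free from $N$. This holds for $A_0=R$. Suppose it holds for $A_{k-1}$. That algebra contains $v_k\in q_{k-1}Rq_{k-1}$, as well as the subalgebra

$$D=W^*(u_1)\oplus\cdots\oplus W^*(u_{k-1})\oplus\mathbf Cp_k\oplus q_kRq_k.$$

Every $p_j$ lies in $D$, so $w_k\in P\subseteq N\vee D$. Apply Proposition 2.1 with $A=A_{k-1}$ and $(p,q,v,w)=(p_k,q_k,v_k,w_k)$. It shows that $u_k$ is a Haar unitary of $p_kMp_k$ and that $A_k$ is free from $N$, completing the induction.

The algebras $W^*(u_1)\oplus\cdots\oplus W^*(u_k)\oplus\mathbf Cq_k\subseteq A_k$ increase with $k$, and their union is weakly dense in $B$. Hence $B$ is free from $N$.

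*$B$ is isomorphic to $L(\mathbf Z)$.* Since $u_k$ is a Haar unitary, $W^*(u_k)\cong L^\infty[2^{-k},2^{-k+1}]$ with Lebesgue measure. Therefore $B\cong L^\infty[0,1]\cong L(\mathbf Z)$.

It follows that $M=N\vee B\cong N*L(\mathbf Z)$, by an isomorphism that is the identity on $N$. For the last assertion, take $N=L(\mathbf F_K)$ and use $L(\mathbf F_K)*L(\mathbf Z)\cong L(\mathbf F_{K+1})$. ∎

The consequence for groups in [3, Corollary 4.2] follows. As is known from [4], there is no need to assume that one of the groups is $\mathbf Z$.

**Corollary 3.2.** *Let $(G_i)_{i\in I}$ be a countable family with $|I|\geq2$, where each $G_i$ is either $\mathbf Z$ or a countably infinite amenable i.c.c. group. Then $L(\ast_{i\in I}G_i)\cong L(\mathbf F_{|I|})$.*

*Proof.* By Connes' theorem [2], $L(G)\cong R$ for every countably infinite amenable i.c.c. group $G$. So our algebra is a free product of copies of $R$ and $L(\mathbf Z)$. If $I$ is finite, replace the copies of $R$ by $L(\mathbf Z)$ one at a time, using Theorem 3.1 with $N$ the free product of the other terms. If $I$ is infinite, partition it into pairs and apply the finite case to each pair. ∎

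## Appendix. Free products with a matrix algebra

We prove (a) using matrices of creation operators. The method is Shlyakhtenko's [11, 12], and no novelty is claimed for it.

Let $\ell(\xi)$, for $\xi\in H$, be the left creation operators on the full Fock space over a Hilbert space $H$, and let $\omega$ be the vacuum state. Thus $\ell(\eta)^*\ell(\xi)=\langle\xi,\eta\rangle1$, and $\ell(\xi)^*$ annihilates the vacuum. Put $s(\xi)=\ell(\xi)+\ell(\xi)^*$. We use the following theorem of Voiculescu [15, §2.6]:

*If $(\xi_\alpha)_{\alpha\in J}$ is a countable orthogonal family of nonzero vectors, then $\omega$ is a faithful trace on the von Neumann algebra generated by the $s(\xi_\alpha)$, and this algebra is isomorphic to $L(\mathbf F_{|J|})$.*

*Proof of (a).* Let $H$ have orthonormal basis $(f^k_{ij})$, where $1\le i,j\le n$ and $k$ ranges over a set of cardinality $K$. Let $e_{ij}$ now denote the matrix units of $M_n(\mathbf C)$ and $\operatorname{tr}$ its normalized trace. Identify $x\in M_n(\mathbf C)$ with $1\otimes x$, and put

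$$\varphi=\omega\otimes\operatorname{tr},\qquad L_k=n^{-1/2}\sum_{i,j}\ell(f^k_{ij})\otimes e_{ij},\qquad S_k=L_k+L_k^*.$$

The entries $\ell(f^k_{ij})+\ell(f^k_{ji})^*$ of $n^{1/2}S_k$ have the same linear span as the operators

$$s(f^k_{ii}),\qquad s(f^k_{ij}+f^k_{ji}),\qquad s\bigl(\sqrt{-1}\,(f^k_{ij}-f^k_{ji})\bigr)\qquad(i<j).$$

The $n^2K$ vectors appearing here are orthogonal. So the $S_k$ and $M_n(\mathbf C)$ together generate $L(\mathbf F_{n^2K})\otimes M_n(\mathbf C)$, on which $\varphi$ is a faithful trace.

For $x\in M_n(\mathbf C)$ and any operator $T$, direct multiplication gives

$$L_k^*xL_l=\delta_{kl}\operatorname{tr}(x)1,\qquad \varphi(xL_kT)=\varphi(TL_k^*x)=0. \tag{6}$$

Hence the $*$-algebra generated by $L_k$ is spanned by $1$ and the monomials $L_k^a(L_k^*)^b$ with $a+b>0$, and $\varphi$ vanishes on these monomials. The same is true of $\ell(\xi)$ and $\omega$ for a unit vector $\xi$. So $S_k$ has the distribution of $s(\xi)$ and generates a copy of $L(\mathbf Z)$.

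It remains to show that these $*$-algebras and $M_n(\mathbf C)$ form a free family. Take a nonempty product of such monomials and trace-zero matrices, with neighbouring terms from different algebras. If some $L_k^*$ is followed by some $L_l$, either directly or with one matrix between them, the product is zero by (6). Otherwise all unstarred letters precede all starred ones. The product is then a single trace-zero matrix, or has the form $xL_kT$ or $TL_k^*x$. In each case $\varphi$ vanishes on it.

The algebra generated by the $S_k$ and $M_n(\mathbf C)$ is therefore also isomorphic to $L(\mathbf F_K)*M_n(\mathbf C)$. ∎

## References

1. N. Boschert, E. Davis and P. Hiatt, *A class of freely complemented von Neumann subalgebras of $L\mathbb F_n$*, arXiv:2411.05136.
2. A. Connes, *Classification of injective factors*, Ann. of Math. **104** (1976), 73–115.
3. K. Dykema, *On certain free product factors via an extended matrix model*, J. Funct. Anal. **112** (1993), 31–60.
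4. K. Dykema, *Interpolated free group factors*, Pacific J. Math. **163** (1994), 123–135.
5. K. Dykema, *Free products of hyperfinite von Neumann algebras and free dimension*, Duke Math. J. **69** (1993), 97–119.
6. K. Dykema, *Free subproducts and free scaled products of II$_1$-factors*, arXiv:math/0105115.
7. K. Dykema, *A description of amalgamated free products of finite von Neumann algebras over finite dimensional subalgebras*, arXiv:0911.2052.
8. F. J. Murray and J. von Neumann, *On rings of operators. IV*, Ann. of Math. **44** (1943), 716–808.
9. OpenAI, *An isomorphism of the free group factors*, preprint, September 2026, github.com/openai/math.
10. S. Popa, *Orthogonal pairs of $\ast$-subalgebras in finite von Neumann algebras*, J. Operator Theory **9** (1983), 253–268.
11. D. Shlyakhtenko, *Free quasi-free states*, Pacific J. Math. **177** (1997), 329–368.
12. D. Shlyakhtenko, *Some applications of freeness with amalgamation*, J. Reine Angew. Math. **500** (1998), 191–212.
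13. D. Shlyakhtenko, *On the isomorphism of semicircular algebras*, arXiv:2610.19590.
14. D. Voiculescu, *Circular and semicircular systems and free product factors*, in Operator Algebras, Unitary Representations, Enveloping Algebras, and Invariant Theory, Progress in Mathematics **92**, Birkhäuser, 1990.
15. D. Voiculescu, K. Dykema and A. Nica, *Free Random Variables*, CRM Monograph Series **1**, American Mathematical Society, 1992.
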